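\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ho}{\operatorname{holink}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\maf}{\operatorname{MAF}}
\newcommand{\SN}{\operatorname{SN}}

\begin{document}
\title[Teardrop neighborhoods]{Teardrop neighborhoods: noncompact strata and dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes, Taylor, Weinberger and Williams classified the neighborhood germs of a closed manifold $B$ in stratified spaces with two strata, with top stratum of dimension $n\ge5$, by manifold approximate fibrations over $B\times\R$. We prove that the classification, including its parametrized form, holds for every manifold $B$, with no condition at infinity. We also prove that its extension to $n=4$, even for $B$ a point, would solve the disc embedding problem for all fundamental groups. The recently announced counterexample to disc embedding therefore makes the bound $n\ge5$ sharp.
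\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How far does the topological substitute for the tubular neighborhood theorem extend? Let $B$ be the lower stratum of a manifold stratified space with two strata, in the sense of Quinn \cite{Q}. Hughes, Taylor, Weinberger and Williams \cite{HTWW} proved that $B$ has a neighborhood which is the teardrop of a manifold approximate fibration (MAF) over $B\times\R$, and that MAFs classify neighborhood germs, both singly and in families. They assumed that $B$ is compact and that the top stratum has dimension $n\ge5$. We examine both assumptions.

Hughes later extended the existence theorem to any number of strata, keeping hypotheses of both kinds. In \cite{H4} the stratum must have compact closure. In \cite{H3} the singular set must be compact, or else the one-point compactification must again be a manifold stratified space \cite[Remark 7.2]{H3}. These conditions exclude, for instance, a surface of infinite genus. (The survey \cite{HW} announces an existence theorem without mentioning compactness, but these proofs require it.)

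Our first result is that, for two strata, compactness is unnecessary in the existence theorem and in both forms of the classification. The geometric input is the same as in \cite{HTWW}. What is added is a way to obtain arbitrarily fine control over all of $B\times(0,+\infty)$ when no estimate is uniform in $B$. We slow down the radial coordinate and then subtract from it a proper function on $B$.

Our second result concerns $n=4$, with $B$ a point. We show that the classification in this case implies that immersed discs with algebraic duals can be replaced by embedded discs, whatever the fundamental group. A counterexample to that statement has been announced by OpenAI \cite{O}. It follows that the classification fails in dimension four.

The argument starts from immersed spheres with hyperbolic intersections in a $4$-manifold $M$. We enlarge them to an open subset $W$ which has a tame end and which also embeds in a standard model $P$. A teardrop neighborhood of the end of $W$ extends across $P\setminus W$ to a MAF with a standard germ. If this MAF is itself standard, then $P$ can be compressed into $W$, and hence into $M$. Building an infinite tower inside two manifolds at once is an idea from the simply connected work of Casson \cite{Ca} and Freedman \cite{Fr}. Here the double point loops cannot be killed. They are identified with elements of a fixed free group instead, and this is enough to make the end tame.

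The limits of these results should be stated. The implication in dimension four (Theorem \ref{four}) is unconditional, but the failure of the classification (Corollary \ref{sharp}) relies on the preprint \cite{O}, whose proof we have not checked. We show that existence and uniqueness cannot both hold for $n=4$, without deciding which of them fails. Dimensions $n\le3$ are not considered.

\section{Definitions and the main results}

We use the terminology of \cite{HTWW}, whose statements are cited by their numbers in the arXiv version. Strata, and the total spaces and bases of MAFs, are separable metric manifolds without boundary.

Let $B$ be a closed subset of $X$. The \emph{homotopy link} $\ho(X,B)$ is the space of paths $\omega:I\to X$ with $\omega^{-1}(B)=\{0\}$. The subset $B$ is \emph{forward tame} if some neighborhood deforms into $B$, rel $B$, with the points outside $B$ staying outside $B$ until the last moment. We call $(X,B)$ a \emph{manifold stratified pair} if $X$ is locally compact, separable and metric, $B$ and $X\setminus B$ are manifolds, $B$ is forward tame, and evaluation at $0$ is a fibration $q:\ho(X,B)\to B$ with finitely dominated fibres. Two such pairs have the same \emph{germ} if $B$ has open neighborhoods in them which are homeomorphic rel $B$.

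Let $\cV$ be an open cover of $Y$. A map $p:M\to Y$ is a \emph{$\cV$-fibration over} $O\subseteq Y$ if, for every homotopy $F:Z\times I\to O$, every lift of $F_0$ extends to a homotopy $\tilde F$ with $p\tilde F$ $\cV$-close to $F$. It is an \emph{approximate fibration over} $O$ if this holds for all $\cV$. The \emph{sliced} versions ask for the same thing with all maps fibre preserving over a parameter space. A \emph{MAF} is a proper approximate fibration between manifolds. Two MAFs over $Y$ are \emph{controlled homeomorphic} if their mapping cylinders are homeomorphic rel $Y$, preserving levels.

The \emph{teardrop} $M\cup_pB$ of $p:M\to B\times\R$ is $M\amalg B$ with the coarsest topology in which $M$ is an open subspace and the extension of $p$ by $b\mapsto(b,+\infty)$ is continuous. Teardrops are recognized as follows \cite[3.7]{HTWW}. Suppose $f:U\to B\times(-\infty,+\infty]$ is proper, $f^{-1}(B\times\{+\infty\})=B$, and $f$ is the identity there. Then $U$ is the teardrop of $f|U\setminus B$.

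\begin{theorem}[Existence]\label{exist}
Let $B$ be any manifold and let $(X,B)$ be a manifold stratified pair with $\dim(X\setminus B)\ge5$. Then $B$ has a neighborhood which is the teardrop of a MAF over $B\times\R$.
\end{theorem}

Conversely, the teardrop of any MAF over $B\times\R$ is a manifold stratified pair \cite[4.10]{HTWW}.

\begin{theorem}[Classification]\label{class}
Let $B$ be any manifold and $n\ge5$. Teardrops give a bijection between controlled homeomorphism classes of MAFs $M^n\to B\times\R$ and germs of manifold stratified pairs $(X,B)$ with $n$-dimensional top stratum.
\end{theorem}

For the parametrized form, a $k$-simplex of $\maf^n(B\times\R)$ is a proper map $p:M\to B\times\R\times\Delta^k$ such that $M\to\Delta^k$ is a bundle of $n$-manifolds and each slice $p_u$ is a MAF. A $k$-simplex of $\SN^n(B)$ is a locally compact separable metric space $X\supseteq B\times\Delta^k$ over $\Delta^k$ whose slices are manifold stratified pairs with $n$-dimensional top stratum, and in which $B\times\Delta^k$ has an open product neighborhood $X_0\times\Delta^k$. This agrees with \cite[5.4]{HTWW}, by 5.2, 5.3, 5.10 and 5.11 of that paper. We suppress the embeddings in $\ell_2$ which make these collections into sets. The teardrop construction defines a simplicial map $\Psi$ between them for every manifold $B$: see \cite[\S5]{HTWW}, using 4.10 there in place of 4.11.

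\begin{theorem}[Higher Classification]\label{higher}
For any manifold $B$ and $n\ge5$, the map $\Psi:\maf^n(B\times\R)\to\SN^n(B)$ is a homotopy equivalence.
\end{theorem}

Now let $n=4$ and let $B$ be a point. Write $N_r=\#^r(S^1\times S^2)$ and consider two assertions.
\begin{itemize}
\item[$(E_r)$] If $(X,\mathrm{pt})$ is a manifold stratified pair with $4$-dimensional top stratum and $\ho(X,\mathrm{pt})\simeq N_r$, then the point has a neighborhood which is the teardrop of a MAF over $\R$.
\item[$(U_r)$] If a MAF $R\to\R$ restricts over $(0,+\infty)$ to the projection of $N_r\times(0,+\infty)$, then $R$ is homeomorphic to $N_r\times\R$.
\end{itemize}
Surjectivity in Theorem \ref{class} for $n=4$ would give $(E_r)$. Injectivity would give $(U_r)$, since the teardrop in question has the germ of the cone on $N_r$. Below, $\lambda$ denotes the intersection number with values in the group ring of the fundamental group.

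\begin{theorem}[Dimension Four]\label{four}
Let $M$ be a compact connected oriented smooth $4$-manifold. Let $f_1,\dots,f_m$ be proper generically immersed discs with disjointly embedded boundaries, and let $g_1,\dots,g_m$ be framed immersed spheres such that
\[\lambda(f_i,g_j)=\delta_{ij},\qquad \lambda(g_i,g_j)=0\qquad\text{for all }i,j.\]
There is an $r_0$ such that, if $(E_r)$ and $(U_r)$ both hold for some $r\ge r_0$, then the circles $\partial f_i$ bound disjoint proper locally flat discs in $M$.
\end{theorem}

The main theorem of \cite{O} asserts that there are $M$, $f_i$, $g_i$ as in Theorem \ref{four} for which the circles $\partial f_i$ bound no such discs.

\begin{corollary}[Sharpness]\label{sharp}
Granting the main theorem of \cite{O}, for every sufficiently large $r$ at least one of $(E_r)$ and $(U_r)$ is false. In particular, Theorem \ref{class} is false for $n=4$ and $B$ a point.\qed
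\end{corollary}

Theorems \ref{exist}--\ref{higher} are proved in \S\S3--4. Theorem \ref{four} is proved in \S\S5--6, which can be read independently.

\section{Homotopy near a noncompact stratum}

This section contains the homotopy theory needed for $n\ge5$. Proposition \ref{lift} solves lifting problems near $B$ up to an error which dies out at each point of $B$. Lemma \ref{shear} makes any such error as small as we please.

Write $Y=B\times\R$, $\bar Y=B\times(-\infty,+\infty]$ and $Y_c=B\times(c,+\infty)$, and identify $B$ with $B\times\{+\infty\}$. Fix a metric $d$ on $B$ whose closed balls are compact. A \emph{reparametrization} is a homeomorphism $\Phi(b,s)=(b,\phi(b,s))$ of $Y$ with $\phi$ increasing in $s$. It extends to $\bar Y$ by the identity. The following notion is a form of the continuous control of \cite{ACFP}.

\begin{definition}
A relation $\cE\subseteq Y\times Y$ is \emph{controlled} if, for every sequence $(y_j,y_j')$ in $\cE$ and every $b\in B$, we have $y_j\to b$ in $\bar Y$ if and only if $y'_j\to b$.
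\end{definition}

Inverses, finite unions and composites of controlled relations are controlled. An example is the open neighborhood of the diagonal
\[\cE_0=\{((b,s),(b',s')) : |s-s'|<1,\ d(b,b')<e^{-|s|}\}.\]

The next lemma replaces \cite[7.3]{HTWW}, from which the function $\psi$ is adapted.

\begin{lemma}\label{shear}
Let $\cE$ be controlled, let $O$ be a neighborhood of $B$ in $\bar Y$, and let $\cV$ be an open cover of $Y$. There is a reparametrization $\Phi$ such that
\begin{itemize}
\item[(i)] $\Phi^{-1}(B\times[-1,+\infty])\subseteq O$, and
\item[(ii)] if $(y,y')\in\cE$ and one of $\Phi y,\Phi y'$ lies in $B\times[-1,+\infty)$, then $\Phi y$ and $\Phi y'$ are $\cV$-close.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\cE$ is symmetric. Fix $b_0\in B$, put $\beta(b)=d(b,b_0)+2$, and give $Y$ the maximum metric. The function $s+\beta(b)$ is proper on $B\times[-1,+\infty)$. So there is a nonincreasing function $\epsilon:[0,+\infty)\to(0,1]$ such that, for $s\ge-1$, the ball of radius $\epsilon(s+\beta(b))$ about $(b,s)$ lies in a member of $\cV$. Define
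\[a_0=0,\qquad \delta_k=\tfrac14\epsilon(a_k+1),\qquad a_{k+1}=a_k+\delta_k.\]
The $\delta_k$ are nonincreasing and $a_k\to+\infty$.

Choose maps $\sigma_k:B\to\R$ inductively, with $\sigma_{k}\ge\sigma_{k-1}+1$, so that the sets $O_k=\{(b,s):s\ge\sigma_k(b)\}$ have two properties. First, $O_0\subseteq O$. Second, if $k\ge1$, $y=(b,s)\in O_k$, $y'=(b',s')$ and $(y,y')\in\cE$, then $y'\in O_{k-1}$ and $d(b,b')<\delta_k$. This is possible because control gives the second property for all $y$ in some neighborhood of $B$, and every neighborhood of $B$ contains the region above the graph of a map $B\to\R$.

Let $\psi(b,\cdot)$ send $\sigma_k(b)$ to $a_k$, be linear between these points, and have slope $1$ below $\sigma_0(b)$. Set $\phi(b,s)=\psi(b,s)-\beta(b)$.

If $\phi(y)\ge-1$, then $\psi(y)\ge1>a_1$, so $y\in O_k\setminus O_{k+1}$ for some $k\ge1$. This gives (i). If also $(y,y')\in\cE$, then $y'\in O_{k-1}\setminus O_{k+2}$ by symmetry. Thus $|\psi(y)-\psi(y')|\le2\delta_{k-1}$, while $|\beta(b)-\beta(b')|\le d(b,b')<\delta_{k-1}$. The distance from $\Phi y$ to $\Phi y'$ is therefore less than
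\[3\delta_{k-1}<\epsilon(a_{k-1}+1)\le\epsilon(\psi(y))=\epsilon(\phi(y)+\beta(b)).\qedhere\]
\end{proof}

We also need the locally finite version of \cite[6.6]{HTWW}.

\begin{lemma}\label{dom}
Let $q:H\to B$ be a fibration with finitely dominated fibres. There is a fibre preserving homotopy $D_v:H\to H$ such that $D_1$ is the identity and $D_0(q^{-1}C)$ lies in a compact set for every compact $C\subseteq B$.
\end{lemma}

\begin{proof}
Over a Euclidean chart, $q$ is fibre homotopy equivalent to a product, and the identity of the fibre is homotopic to a map into a compact set. So such a homotopy exists over each chart. Cover $B$ by a locally finite sequence of compact sets $C_j$ lying in charts. Damping the homotopy parameter gives homotopies $D^j$ of $H$, ending at the identity and with locally finite supports in $B$, such that $D_0^j(q^{-1}C_j)$ lies in a compact set. Put $D_v=\cdots D^2_vD^1_v$. Over a compact set only finitely many factors matter, and those after the $j$th carry compact sets to compact sets.
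\end{proof}

A \emph{collapse} for $(X,B)$ is a proper map $p:A\to\bar Y$, defined on a closed neighborhood $A$ of $B$, such that $p^{-1}(B)=B$ and $p|B$ is the identity. For a collapse and $b\in B$, we have $x_j\to b$ if and only if $p(x_j)\to b$. The homotopy link is used below as a model for a neighborhood, as in \cite{Q}, \cite{HR} and \cite[\S6]{HTWW}.

\begin{proposition}\label{lift}
Let $(X,B)$ be a manifold stratified pair. There are a collapse $p:A\to\bar Y$, a neighborhood $O$ of $B$ with $p^{-1}(O)\subseteq\inr A$, and a controlled relation $\cE$ with the following property. Given $F:Z\times I\to O\cap Y$ and $f:Z\to A\setminus B$ with $pf=F_0$, there is a homotopy $\tilde F$ of $f$ in $A\setminus B$ with $(F(z,t),p\tilde F(z,t))\in\cE$ for all $z,t$.
\end{proposition}

\begin{proof}
Give $X$ a metric $d_X$ with compact closed balls. Forward tameness gives paths $\omega_x$, depending continuously on $x$ in a closed neighborhood $A$ of $B$, with $\omega_x(1)=x$. They are constant for $x\in B$ and lie in $H=\ho(X,B)$ otherwise. Shrink $A$ so that they have diameter at most $1$. Put $r(x)=\omega_x(0)$ and $\tau(x)=-\log d_X(x,r(x))$. Then $p=(r,\tau)$ is a collapse. Take $D$ from Lemma \ref{dom} and define
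\[g:H\times[0,+\infty)\to X\setminus B,\qquad g(\omega,s)=(D_0\omega)(e^{-s}).\]

If $(q\omega_j,s_j)\to b\in B$, then the paths $D_0\omega_j$ lie in a compact set, so $g(\omega_j,s_j)\to b$. Hence there is a neighborhood $O\subseteq B\times(0,+\infty]$ of $B$ such that $g(\omega,s)$ lies in $A$, within distance $1$ of $q\omega$, whenever $(q\omega,s)\in O$. We may assume $p^{-1}(O)\subseteq\inr A$. Conversely, suppose $(q\omega_j,s_j)\in O$ and $g(\omega_j,s_j)\to b$. The points $q\omega_j$ are bounded, so each subsequence has a further subsequence with $D_0\omega_j\to\omega\in H$ and $s_j\to s\le+\infty$. Since $\omega(e^{-s})=b$, we get $s=+\infty$ and $q\omega=b$. Thus
\[\cE_1=\{((q\omega,s),pg(\omega,s)):(q\omega,s)\in O\cap Y\}\]
is controlled.

Next we join $x$ to $g(\omega_x,\tau(x))$. A partition of unity gives a positive continuous function $\eta\le e^{-\tau}$ on $A\setminus B$ such that
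\[d_X\bigl((D_v\omega_x)(\eta(x)),r(x)\bigr)<d_X(x,r(x))\qquad\text{for all }v\in I.\]
Let the path $\gamma_x$ follow $\omega_x$ from parameter $1$ to $\eta(x)$, then follow $(D_v\omega_x)(\eta(x))$ from $v=1$ to $v=0$, and then follow $D_0\omega_x$ from $\eta(x)$ to $e^{-\tau(x)}$. It misses $B$. As $x\to b\in B$, all three parts converge to $b$. So $\gamma$ extends continuously over $A$ by constant paths.

Shrink $O$ so that $\gamma_x$ lies in $A$ and has diameter less than $1$ whenever $p(x)\in O$. If $p(x_j)\in O$ and $\gamma_{x_j}(v_j)\to b$, then the $x_j$ are bounded. For any limit point $x$ the path $\gamma_x$ passes through $b$, which forces $x=b$. Thus
\[\cE_2=\{(p(x),p\gamma_x(v)):p(x)\in O\cap Y,\ v\in I\}\]
is controlled.

It suffices to solve the universal lifting problem, so we may assume that $Z$ is metric. Write $F=(F',F'')$. Lift $F'$ to $\Omega:Z\times I\to H$ with $\Omega(z,0)=\omega_{f(z)}$, and put $G=g(\Omega,F'')$. Choose a map $\delta:Z\to(0,1]$ such that any two points of $F(\{z\}\times[0,\delta(z)])$ are $\cE_0$-related. Define
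\[\tilde F(z,t)=\begin{cases}\gamma_{f(z)}(2t/\delta(z)),&0\le t\le\delta(z)/2,\\ G(z,2t-\delta(z)),&\delta(z)/2\le t\le\delta(z),\\ G(z,t),&\delta(z)\le t\le1.\end{cases}\]
The conclusion holds with $\cE$ the composite of $\cE_0$ and $\cE_1\cup\cE_2$.
\end{proof}

\section{Classification over an arbitrary manifold}

In this section $n\ge5$. We combine \S3 with two known facts about MAFs, neither of which requires a compact base. The first is Chapman's theorem \cite{Ch}, in the local and parametrized form due to Hughes \cite{H1}; see \cite[\S13]{HTW}. It is the result behind \cite[7.1, 7.4]{HTWW}.

\begin{proposition}[Sucking]\label{suck}
Let $O_0,O_1$ be open subsets of a manifold $Y$ with $\overline{O_1}\subseteq O_0$, and let $k\ge0$. For every open cover $\cU$ of $Y$ there is an open cover $\cV$ with the following property. Let $L$ be a closed subset of an $n$-manifold, and let $f:L\times\Delta^k\to Y\times\Delta^k$ be proper and fibre preserving, with $f_u^{-1}(O_0)\subseteq\inr L$ for all $u$. Suppose that $f$ is a sliced $\cV$-fibration over $O_0$, and that $f_u$ is an approximate fibration over $O_0$ for $u\in\partial\Delta^k$. Then $f$ is $\cU$-close to a proper fibre preserving map $f'$, equal to $f$ over $\partial\Delta^k$, such that every $f'_u$ is an approximate fibration over $O_1$.
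\end{proposition}

The second is \cite[Lemma 4.1]{H2}; compare \cite[\S3]{HTW} and the proof of \cite[7.8]{HTWW}.

\begin{proposition}\label{subm}
Let $Y$ be a manifold and let $p:M\to Y\times\Delta^k$ be proper. If $M\to\Delta^k$ is a submersion with $n$-manifold fibres and every $p_u$ is a MAF, then $M\to\Delta^k$ is a fibre bundle.
\end{proposition}

We use these with $Y=B\times\R$, $O_0=Y_0$ and $O_1=Y_1$. Fix $\cU$ so fine that $\cU$-close points are $\cE_0$-related. Then a map $A\setminus B\to Y$ which is $\cU$-close to a collapse extends to a collapse.

\begin{proof}[Proof of Theorem \ref{exist}]
Take $\cV$ from Proposition \ref{suck} with $k=0$, take $p,O,\cE$ from Proposition \ref{lift}, and take $\Phi$ from Lemma \ref{shear}. The collapse $\Phi p$ is a $\cV$-fibration over $Y_0$. So it is $\cU$-close to a collapse $p'$ which is an approximate fibration over $Y_1$. The set $(p')^{-1}(Y_1\cup B)$ lies in $\inr A$ and is therefore open in $X$. Once $(1,+\infty)$ is identified with $\R$, it is the teardrop of a MAF.
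\end{proof}

For the classification we need to know that homotopies in $\SN^n(B)$ can be built from germs.

\begin{lemma}\label{fill}
Let $K$ be a triangulated PL ball. Let $Z\to\partial K$ be a union of simplices of $\SN^n(B)$ in which $B\times\partial K$ has an open product neighborhood $X_1\times\partial K$. Then $Z$ extends to such a union over $K$.
\end{lemma}

\begin{proof}
Let $\partial K\times[0,1)$ be an open collar. Glue $Z\times[0,1)$ to $X_1\times K$ along their common open subset $X_1\times\partial K\times[0,1)$. Two points over the same point of $K$ lie together in one of the two pieces, so the result is Hausdorff. It is locally compact and second countable, and it has the required slices and product neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Both simplicial sets satisfy the Kan condition (\cite{HTW}, \cite[5.7]{HTWW}). Let $X$ be a $k$-simplex of $\SN^n(B)$, with product neighborhood $X_0\times\Delta^k$. Suppose $\partial X=\Psi(p)$, where $p:M\to Y\times\partial\Delta^k$. We will extend $p$ to a $k$-simplex $\tilde p$ whose teardrop has a product neighborhood $X_1\times\Delta^k$, with $X_1$ open in $X_0$, agreeing with the given one over $\partial\Delta^k$. Lemma \ref{fill} with $K=\Delta^k\times I$ then shows that $\Psi(\tilde p)\simeq X$ rel boundary, which proves the theorem. For $k=0$, Theorem \ref{exist} provides $\tilde p$. Assume $k\ge1$.

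The map $p$ extends to a proper map $\partial X\to\bar Y\times\partial\Delta^k$, which restricts to maps $p_u:X_0\to\bar Y$. By properness there is an open neighborhood $O$ of $B$ such that everything lying over $O$ is in $X_0\times\partial\Delta^k$. Fix $u_0\in\partial\Delta^k$. Again by properness, $p_{u_j}(x_j)\to b\in B$ if and only if $x_j\to b$. Hence
\[\cE=\{(p_{u_0}(x),p_u(x)):x\in X_0\setminus B,\ u\in\partial\Delta^k\}\]
is controlled.

Let $\cV$ be given by Proposition \ref{suck}. Apply Lemma \ref{shear} to $\cE$, $O$ and a cover $\cW$ refining $\cU$, and put $L=(\Phi p_{u_0})^{-1}(B\times[-1,+\infty))$. On $L$ all the maps $\Phi p_u$ are $\cW$-close to $\Phi p_{u_0}$. Also $(\Phi p_u)^{-1}(Y_0)\subseteq\inr L$.

Close maps into $Y$ are joined by small homotopies. Coning therefore extends the family $\Phi p_u|L$ to a family $f_u$, $u\in\Delta^k$, whose closeness to $\Phi p_{u_0}$ depends only on $\cW$. Now $\Phi p_{u_0}$ is an approximate fibration over $Y_{-1}$. A lifting problem for $f$ over $Y_0$ becomes one for $\Phi p_{u_0}$ when it is preceded by the small homotopy, traversed quickly. So we can choose $\cW$ in advance, depending only on $\cU$ and $\cV$, so that $f$ is $\cU$-close to $\Phi p_{u_0}$ and is a sliced $\cV$-fibration over $Y_0$. Let $f'$ be given by Proposition \ref{suck}. It extends by the identity of $B\times\Delta^k$ to a proper map into $\bar Y\times\Delta^k$.

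Write $\Phi^{-1}(Y_1)=\{(b,s):s>\sigma(b)\}$, and for $v\in I$ put
\[Y^v=\{(b,s):s>\sigma(b)-v/(1-v)\},\]
so that $Y^1=Y$. Over $Y^0$ the map $\Phi^{-1}f'$ is a family of MAFs which agrees with $p$ on $\partial\Delta^k$. Attach an external collar $\partial\Delta^k\times I$ to $\Delta^k$, and over $(u,v)$ use the part of $p_u$ lying over $Y^v$. Identify $Y^v$ with $Y$, continuously in $v$, by changing only the coordinate $s$, and using the identity where $v=1$ or $s\ge\sigma(b)+1$.

The result is a proper family $\tilde p$ of MAFs over $Y$, parametrized by a $k$-simplex, with boundary $p$. Its total space is open in $((X_0\setminus B)\times\Delta^k)\cup(M\times I)$, and it maps to the simplex by a submersion. By Proposition \ref{subm}, $\tilde p$ is a simplex of $\maf^n(Y)$. Its teardrop is an open neighborhood of the lower stratum in $(X_0\times\Delta^k)\cup(\partial X\times I)$. Since the simplex is compact, it contains a product neighborhood of the required kind.
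\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The components of $\maf^n(Y)$ are the controlled homeomorphism classes \cite{HTW}. The ends of a $1$-simplex of $\SN^n(B)$ have the same germ, and the converse is Lemma \ref{fill} with $K=I$. Now apply Theorem \ref{higher}.
\end{proof}

\section{The tame end associated to immersed spheres}

In this section we construct the open manifold $W$ and show that its end is tame. Manifolds are smooth and oriented, and surfaces are based and generically immersed. We use the elementary moves of \cite[Chapter 1]{FQ}, but no embedding theorem.

A disc is \emph{framed} if a prescribed normal framing of its boundary extends over it. For a framed disc or sphere $S$, the number $\lambda(S,S)$ is computed with a framed push-off. It equals $\mu+\bar\mu$, where $\mu$ is the signed sum of the double point loops. So if all the numbers $\lambda(S_i,S_j)$ of a framed family vanish, its double points can be grouped in pairs with opposite signs and equal loops. In a spin manifold every element of $\pi_2$ is represented by a framed sphere. A subset is \emph{negligible} if the inclusion of its complement is an isomorphism on $\pi_1$.

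The first lemma is due to Casson \cite{Ca}.

\begin{lemma}\label{casson}
Let $S_1,\dots,S_m$ be spheres and proper discs in a connected $4$-manifold $M$. Suppose there are classes $S_j^*\in\pi_2M$ with $\lambda(S_i,S_j^*)=\delta_{ij}$. Then finitely many finger moves make $\bigcup S_i$ negligible. If the family is divided into two subfamilies, each with negligible union, it suffices to push members of the first through members of the second.
\end{lemma}

\begin{proof}
The map $\pi_1(M\setminus\bigcup S_i)\to\pi_1M$ is onto, and its kernel $K$ is normally generated by the meridians $\mu_i$. The group $K$ is the fundamental group of the complement of the lifted surfaces in the universal cover. There the lifts of the $S_j^*$ show that every meridian is null-homologous, so $K=[K,K]$. Thus each $\mu_i$ is a product of conjugates of finitely many commutators $[\mu_j,w\mu_kw^{-1}]^{\pm1}$. A finger move from $S_j$ to $S_k$ along $w$ has the effect of killing that commutator. In the last assertion, $K$ is normally generated by the meridians of either subfamily. Hence $[K,K]$ is normally generated by commutators with one entry from each.
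\end{proof}

Let $P$ be a compact $4$-manifold. Call a compact codimension zero submanifold $T\subseteq\inr P$ a \emph{stage} if $P\setminus\inr T$ has a handle decomposition on $\partial T$ with only $2$-handles. We regard their cores as disjoint proper discs in $P\setminus\inr T$.

\begin{lemma}\label{stage}
Let $T$ be a stage with cores $C$. Let $C'$ be obtained from $C$ by finger moves in $P\setminus T$. Then a regular neighborhood $T'$ of $T\cup C'$ is a stage.
\end{lemma}

\begin{proof}
Let $\kappa$ be the union of the arcs guiding the moves, and let $w$ be the union of the embedded Whitney discs which undo them. Each finger sweeps out a $3$-ball. The union of $T\cup C$ with these balls collapses to $T\cup C\cup\kappa$. Starting from the bases of the fingers, it also collapses to $T\cup C'\cup w$. So these two polyhedra have a common regular neighborhood $Q'$.

By the second description, $Q'$ is $T'$ with $2$-handles attached. By the first, $Q'$ is a regular neighborhood $Q$ of $T\cup C$ with $1$-handles attached along $\kappa$. The complement of $\inr Q$ is a collar. Since homotopic systems of arcs in a $4$-manifold are isotopic, the arcs of $\kappa$ in this collar are disjointly parallel into $\partial Q$. Thus $P$ is obtained from $Q'$ by attaching cancelling $2$-handles and a collar.
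\end{proof}

\begin{data}\label{data}
$M$ is a connected smooth spin $4$-manifold without boundary, and $G=\pi_1M$ is generated by $r$ elements. The spheres $\alpha_j,\beta_j$, $1\le j\le\ell$, are framed, have negligible union, and satisfy
\[\lambda(\alpha_i,\beta_j)=\delta_{ij},\qquad\lambda(\alpha_i,\alpha_j)=\lambda(\beta_i,\beta_j)=0.\]
The \emph{model} is $P=\natural^r(S^1\times D^3)\,\#\,\ell(S^2\times S^2)$, with standard spheres $a_j,b_j$ and boundary $N=N_r$. We write $\pi$ for the free group $\pi_1N=\pi_1P$.
\end{data}

\begin{proposition}\label{tower}
Given Data \ref{data}, there are stages $T_0\subset T_1\subset\cdots$ in $P$ and an open embedding $\iota:W=\bigcup T_k\to M$ such that:
\begin{itemize}
\item[(i)] $T_{k+1}$ is obtained from $T_k$ as in Lemma \ref{stage};
\item[(ii)] the finger moves for $k=0$ change $a_j,b_j$ into spheres $a'_j,b'_j\subset T_1$ with $\iota a_j'=\alpha_j$ and $\iota b'_j=\beta_j$;
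\item[(iii)] if the $\alpha_j$ are disjointly embedded, and so are the $\beta_j$, then the moves for $k=0$ only push the $a_i$ through the $b_j$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the initial stage.} For each $j$ choose a positive point of $\alpha_j\cap\beta_j$ with trivial loop. Join small balls about these points to a ball about the basepoint, along the basing paths. Add $r$ one-handles which represent generators of $G$ and miss the spheres. This gives an embedding $\iota$ of $T_0=\natural^r(S^1\times D^3)$ in $M$.

The spheres meet $\partial T_0$ in $\ell$ split Hopf links. Attaching $0$-framed $2$-handles along these links, and then a collar, gives $P$. So $T_0$ is a stage. The embedding induces an epimorphism $\theta:\pi\to G$, and a spin structure on $T_0$ which extends to $P$.

We construct connected stages $T=T_k$ and embeddings $\iota:T\to M$ with these properties:
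\begin{itemize}
\item[(a)] $\iota_*$ is the composite $\pi_1T\to\pi\xrightarrow{\theta}G$;
\item[(b)] $\iota$ preserves orientations and spin structures;
\item[(c)] $M'=M\setminus\inr\iota T$ has fundamental group $G$, by inclusion.
\end{itemize}
Let $C_i$ be the cores for $T$, and let $\Lambda_i=\partial C_i$ carry the handle framing.

\emph{Step 2: discs in $M$.} We claim that the circles $\iota\Lambda_i$ bound framed discs $D_i$ in $M'$, with negligible union, such that $\lambda(D_i,D_j)=0$ for all $i,j$. For $k=0$, take the parts of the $\alpha_j$ and $\beta_j$ outside $\iota T_0$. Suppose $k\ge1$.

By (a) and (c), the circles bound immersed discs $D_i$ in $M'$. The spin structure extends both over the $2$-handle in $P$ and over the normal bundle of $D_i$. By (b), the two framings of $\Lambda_i$ therefore differ by an even number. Adding local kinks makes $D_i$ framed.

To find dual spheres, put $E=P\setminus\inr T$. The cocores of its handles have boundaries in $N$, and these are null-homotopic in $N$ because $\pi_1N=\pi_1P$. Capping them off gives classes $s_j\in H_2(E;\Z\pi)$ with $\lambda(C_i,s_j)=\delta_{ij}$. The spheres $a'_j,b'_j\subset T$ form a hyperbolic basis of $H_2(P;\Z\pi)$, and $s_j$ is orthogonal to them. So $s_j$ vanishes in $H_2(P;\Z\pi)$. By the Mayer--Vietoris sequence, $s_j$ comes from a class in $H_2(\partial T;\Z\pi)$.

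Transport these classes by $\iota$ and $\theta$ to classes $S_j\in H_2(M';\Z G)=\pi_2M'$, and represent them by framed spheres. They come from $\partial M'$, so $\lambda(S_i,S_j)=0$. For the same reason $\lambda(D_i,S_j)$ can be computed in $\partial T$ by intersecting with $\Lambda_i$, so it equals $\delta_{ij}$.

Since the $D_i$ are framed, we can write $\lambda(D_i,D_j)=c_{ij}+\overline{c_{ji}}$ with $c_{ij}\in\Z G$. Replace $D_i$ by $D_i-\sum_jc_{ij}S_j$, by tubing. The new discs are framed, their mutual intersection numbers all vanish, and the $S_j$ are still dual to them. Lemma \ref{casson} makes their union negligible. This proves the claim.

\emph{Step 3: the next stage.} Pair the double points of the $D_i$. For each pair between $D_i$ and $D_j$, with loop $g\in G$, perform one finger move from $C_i$ to $C_j$ along an element of $\theta^{-1}(g)$. This is possible because $\pi_1N$ maps onto $\pi$. Let $C'$ be the result, and let $T'=T_{k+1}$ be as in Lemma \ref{stage}.

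The double points of $C'$ and of $D=\bigcup D_i$ now correspond, sheet by sheet and sign by sign. Both $T'$ and a regular neighborhood of $\iota T\cup D$ are obtained from $T$ by attaching $2$-handles along the same framed link and then making the same self-plumbings. So $\iota$ extends to an orientation preserving embedding of $T'$ which carries $C'$ to $D$. Property (c) holds because $D$ is negligible. Property (a) holds because $\pi_1T'$ is generated by $\pi_1T$ and the double point loops.

The two spin structures on $T'$ differ by a class in $H^1(T';\Z/2)$ which vanishes on $T$. Such a class is determined by its values on the double point loops. Given a double point, choose an annulus surrounding it on one sheet, just outside the plumbing. Rotate the normal discs through an angle which grows from $0$ to $2\pi$ across the annulus. This diffeomorphism of $T'$ fixes $T\cup C'$. Since $\pi_1SO(2)\to\pi_1SO(4)$ is onto, it changes the spin structure on the loop through that double point, and on none of the others. Composing $\iota$ with such diffeomorphisms achieves (b).

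This completes the induction. Assertions (ii) and (iii) follow from the choice of discs for $k=0$.
\end{proof}

Put $V_k=W\setminus\inr T_k$ and $E_k=P\setminus\inr T_k$.

\begin{lemma}\label{ends}
\begin{itemize}
\item[(i)] The inclusion $V_k\to E_k$ is a homotopy equivalence.
\item[(ii)] There is a retraction $\rho:E_0\to N$, and it induces an isomorphism $\pi_1E_k\to\pi_1N$ for each $k$.
\item[(iii)] The inclusion $E_{k+1}\to E_k$ is homotopic to $\rho|E_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $l\ge k$, the manifold $E_l$ deformation retracts to the union of $\partial T_l$ and the cores. The finger moves then carry the cores into $T_{l+1}$. So $E_k$ deforms into $V_k$ rel $T_l\setminus\inr T_k$. Every compact subset of $V_k$ lies in some $T_l$, so all the relative homotopy groups of $(E_k,V_k)$ vanish.

(ii) Dually, $E_k$ is a collar on $N$ with $2$-handles attached. The attaching circles are null-homotopic in $P$, hence in $N$.

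(iii) The module $\pi_2(E_k,N)=H_2(E_k,N;\Z\pi)$ is free on the cocores. The coordinates of an element are its intersection numbers with the cores $C_i$, or equally with the homotopic discs $C_i'$. Since $E_{k+1}$ misses the $C'_i$, the map $\pi_2(E_{k+1},N)\to\pi_2(E_k,N)$ is zero. Up to homotopy the pair $(E_{k+1},N)$ has only $2$-cells, so the inclusion deforms to a map into $N$. Composing the deformation with $\rho$ shows that this map is homotopic to $\rho|E_{k+1}$.
\end{proof}

\begin{proposition}\label{tame}
The one-point compactification $(W^\infty,\infty)$ is a manifold stratified pair, and $\ho(W^\infty,\infty)\simeq N$.
\end{proposition}

\begin{proof}
By Lemma \ref{ends}(i) there are maps $N\to V_k$ which are homotopic in $E_k$ to the inclusion, and consecutive ones are homotopic in $V_k$. Write $J_k=N\times[k,+\infty)$. We obtain a proper map $S:J_0\to V_0$ with $S(J_k)\subseteq V_k$ and with $\rho S$ homotopic to the projection. Let $\hat V_k$ be the mapping cylinder of $S|:J_k\to V_k$.

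The pair $(\hat V_k,J_k)$ is $1$-connected. For $j\ge2$ we have $\pi_j\hat V_k=\pi_jJ_k\oplus\ker\rho_*$, and for $k\ge1$ the second summand dies in $\hat V_{k-1}$ by Lemma \ref{ends}. Hence every map
\[\pi_j(\hat V_k,J_k)\to\pi_j(\hat V_{k-1},J_{k-1})\]
is trivial. Triangulate $V_0$ with the $V_k$ as subcomplexes. By induction over the skeleta, deform $V_4$ into $J_0$ so that each $j$-simplex of $V_k$ moves within $\hat V_{k-j}$ and ends in $J_{k-j}$. Projecting to $V_0$ gives a proper homotopy from the inclusion of $V_4$ to $S\varphi$, where $\varphi:V_4\to J_0$ is proper.

This homotopy extends to one-point compactifications, and $J_0^\infty$ is the cone on $N$. Following it by the image of the cone contraction shows that $\infty$ is forward tame. The inclusion $\ho(V_4^\infty,\infty)\to\ho(W^\infty,\infty)$ is a homotopy equivalence \cite[5.2(i)]{HTWW}, and up to homotopy it factors through $\ho(J_0^\infty,\infty)\simeq N$. So the map $N\to\ho(W^\infty,\infty)$ induced by $S$ has a right homotopy inverse. Evaluation followed by $\rho$, on $\ho(V_0^\infty,\infty)$, provides a left homotopy inverse.
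\end{proof}

\section{Teardrops in dimension four and embedded discs}

We now apply $(E_r)$ and $(U_r)$ to the end constructed in \S5. We need one criterion: a proper map $p:U\to\R$ from a manifold is a MAF if and only if $p^{-1}(J)\to U$ is a homotopy equivalence for every nonempty open interval $J$. This is the case of base $\R$ of the characterization in \cite[\S12]{HTW}; see also \cite[Theorem 4.33]{KV}.

The key observation is that a point inverse of a MAF may have interior. All of $P\setminus W$ can therefore be put into a single point inverse.

\begin{proposition}\label{compress}
Assume $(E_r)$ and $(U_r)$. Given Data \ref{data}, there is a topological embedding $e:P\to M$ which agrees with $\iota$ on $T_1$.
\end{proposition}

\begin{proof}
Apply $(E_r)$ to Proposition \ref{tame}, restrict the MAF to a half-line, and identify the half-line with $\R$. We obtain an open set $U\subseteq W\setminus T_1$ and a MAF $p:U\to\R$ such that the sets $U_a=p^{-1}(a,+\infty)$ form a basis of neighborhoods of infinity in $W$. In particular, $W\setminus U$ is compact.

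The map $\rho|:U\to N$ is a homotopy equivalence. To see this, choose $k$ and $a$ with $U_a\subseteq V_{k+1}\subseteq V_k\subseteq U$. The inclusion $U_a\to U$ is an equivalence, and by Lemma \ref{ends} it factors up to homotopy through $\rho$. So $U$ is connected and $\rho|U$ is injective on homotopy groups. It is surjective on them because $\rho|V_k$ is.

Let $P^+=P\cup N\times[0,+\infty)$, and extend $\rho$ over the collar by projection. On the open subset $R=U\cup(P^+\setminus W)$ of $P^+$ define
\[p'(x)=\begin{cases}\min\{p(x),0\},&x\in U,\\ 0,&x\in P\setminus W,\\ t,&x=(y,t)\in N\times[0,+\infty).\end{cases}\]
Since $p>0$ outside a compact subset of $W$, the function $p':R\to\R$ is continuous and proper.

We claim that $\rho$ restricts to a homotopy equivalence on each $(p')^{-1}(a,b)$, where $-\infty\le a<b\le+\infty$. For $b\le0$ this holds because $p$ is a MAF, and for $a\ge0$ it is clear. If $a<0<b$, stretching the collar reduces the claim to $b=+\infty$. For large $l$,
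\[(p')^{-1}(a,+\infty)=U_a\cup(P^+\setminus T_l),\qquad U_a\cap(P^+\setminus T_l)=W\setminus T_l.\]
By Lemma \ref{ends}(i), $W\setminus T_l\to P^+\setminus T_l$ is an equivalence. Hence so is $U_a\to(p')^{-1}(a,+\infty)$, and the claim follows. Thus $p'$ is a MAF.

By $(U_r)$ there is a homeomorphism $h:N\times\R\to R$. As $p'$ is proper and onto, we may reverse $\R$ if necessary so that $p'h(y,t)\to\pm\infty$ as $t\to\pm\infty$. Choose $c$ with
\[h(N\times(-\infty,c+1))\subseteq(p')^{-1}(-\infty,0)\subseteq W.\]
The set $h(N\times[c,+\infty))$ is closed in $P^+$. Compress it onto $h(N\times[c,c+1))$, and use the identity elsewhere. This embeds $P^+$ in $W$ and fixes $T_1$. Compose with $\iota$.
\end{proof}

\begin{corollary}\label{spheres}
Assume $(E_r)$ and $(U_r)$. Let $M,\alpha_j,\beta_j$ be as in Data \ref{data}, except that the union of the spheres need not be negligible.
\begin{itemize}
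\item[(i)] The $\beta_j$ are homotopic to disjointly embedded spheres which have product neighborhoods and geometrically dual spheres.
\item[(ii)] Suppose that the $\alpha_j$ are disjointly embedded with negligible union, and that the same is true of the $\beta_j$. Then a compactly supported homeomorphism of $M$ carries $\bigcup\beta_j$ onto $\bigcup\alpha_j$.
\end{itemize}
\end{corollary}

\begin{proof}
Use Lemma \ref{casson} to make the union of all the spheres negligible. In case (ii) this changes only $\bigcup\alpha_j$, by a compactly supported ambient isotopy. Let $e$ be given by Proposition \ref{compress}.

For (i), take the spheres $e(b_j)$, with duals $e(a_j)$.

For (ii), Proposition \ref{tower}(iii) shows that $b_j'=b_j$ and that $\bigcup a_j'$ is ambient isotopic to $\bigcup a_j$ in $\inr P$. The interchange of the factors of $S^2\times S^2$ preserves orientation, so it can be modified near a point of the diagonal to fix a ball. Hence a diffeomorphism of $P$, supported in the interior, carries $\bigcup b_j'$ onto $\bigcup a_j'$. Conjugate it by $e$ and extend by the identity.
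\end{proof}

The two parts play the roles of the surgery and $s$-cobordism theorems, whose conjunction is known to imply disc embedding (\cite[Chapter 12]{FQ}, \cite[\S3]{KPT}). Since we have them only in the form above, we give the deduction.

\begin{proof}[Proof of Theorem \ref{four}]
\emph{Step 1: reduction to a spin manifold.} Pair all the double points among the $g_j$. Pair all the intersections between the $f_i$ and the $g_j$, except for one positive point of each $f_i\cap g_i$. Choose disjoint Whitney circles for the pairs, and span them by generic immersed discs. Let $K$ be the union of the surfaces, their basing paths and these discs.

Each Whitney circle changes sheets at its own two double points. So the circles are independent in the mod $2$ homology of the union of the surfaces. Identifying finitely many points does not affect $H_2$, so $H_2(K;\Z/2)$ is spanned by the $g_j$. These are framed, and therefore a regular neighborhood of $K$ is spin. The hypotheses on $\lambda$ hold in this neighborhood after the $g_j$ are rebased.

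Replace $M$ by this neighborhood, and let $r_0$ be the size of a finite generating set of $G=\pi_1M$. Assume $(E_r)$ and $(U_r)$ for some $r\ge r_0$.

\emph{Step 2: stable embedding.} By Lemma \ref{casson}, we may assume that $\bigcup f_i$ is negligible. Choose null-homotopies of its meridians in its complement. About each double point of $\bigcup f_i$ choose a ball which misses these null-homotopies and the $g_j$. As in \cite{No}, replace each ball by a punctured $S^2\times S^2$, in which the Hopf link on its boundary bounds disjoint discs.

We obtain disjoint smoothly embedded discs $\bar f_i$, with $\partial\bar f_i=\partial f_i$, in the spin manifold $M_1=M\,\#\,\ell(S^2\times S^2)$. Their union is negligible, and $\lambda(\bar f_i,g_j)=\delta_{ij}$. Let $\alpha_j,\beta_j$ be the standard spheres in the new summands. They miss the $g_i$. Surgery on the $\alpha_j$ recovers $M$, so $M_1\setminus\bigcup\alpha_j$ embeds in $M$ rel boundary. It remains to move the discs off $\bigcup\alpha_j$.

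\emph{Step 3: embedded spheres which miss the discs.} The classes
\[\alpha_j'=\alpha_j-\sum_i\lambda(\alpha_j,\bar f_i)g_i,\qquad\beta'_j=\beta_j-\sum_i\lambda(\beta_j,\bar f_i)g_i\]
have zero intersection number with every $\bar f_i$. Put $M_2=\inr M_1\setminus\bigcup\bar f_i$, so that $\pi_1M_2=G$. By the Thom isomorphism and the exact sequence of the pair, these classes come from $H_2(M_2;\Z G)=\pi_2M_2$. Their mutual intersection numbers are those of the $\alpha_j,\beta_j$. Represent them by framed spheres in $M_2$ and apply Corollary \ref{spheres}(i).

We obtain disjoint spheres $\beta''_j\subset M_2$, homotopic to the $\beta_j'$, with product neighborhoods and geometric duals. Their union is therefore negligible in $M_1$, and $\lambda(\alpha_i,\beta_j'')=\delta_{ij}$.

\emph{Step 4: comparison with the standard spheres.} By topological transversality and the existence of normal bundles \cite[9.3, 9.5]{FQ}, a compactly supported ambient isotopy makes the $\alpha_j$ transverse to the $\beta_j''$, so that the union has a plumbing as a neighborhood. Smooth this plumbing so that all the spheres are smooth. Its complement in $\inr M_1$ is connected and noncompact, so the smoothing extends to $\inr M_1$ \cite[8.2]{FQ}.

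Corollary \ref{spheres}(ii) applies in this smooth structure to the families $\alpha_j$ and $\beta''_j$. After undoing the isotopy, we have a homeomorphism $h$ of $M_1$, equal to the identity near the boundary, with $h(\bigcup\beta_j'')=\bigcup\alpha_j$. The discs $h(\bar f_i)$ are disjoint and locally flat, have boundaries $\partial f_i$, and lie in $M_1\setminus\bigcup\alpha_j$. This manifold embeds in $M$ rel boundary, which completes the proof.
\end{proof}

\end{document}
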